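\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{Exact leading quantum correction to the Josephson dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading quantum correction to the Josephson oscillations of the two-site Bose-Hubbard model prepared in an atomic coherent state. The period is obtained in closed form at arbitrary amplitude away from the separatrix, self-trapping included. The remainder is proved to be of second order in $U/2J+1/N$, where $U$ is the interaction, $J$ the tunneling energy and $N$ the number of particles. The frequency shift differs from the predictions of the only-phase and only-imbalance effective actions. It stays finite as $N\to\infty$ at fixed $U/J$, and it varies by up to a factor of three along a single small mean-field orbit, which no effective mass and potential can reproduce. For small amplitudes we also derive the full time dependence, including the amplitude modulation, with an error bound uniform in $N$ and $U/J$.
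\end{abstract}

\section{Introduction}

Two weakly linked condensates exchange particles periodically, at a frequency set by tunneling and interaction \cite{Josephson,Smerzi}. This frequency can be measured directly in atomic junctions \cite{Albiez,Spagnolli}, which makes it a natural place to look for quantum fluctuations. The standard model for $N$ bosons is
\begin{equation}\label{BH}
\hat H=\frac U2\sum_{i=L,R}\hat N_i(\hat N_i-1)-J\left(\hat a_L^\dagger\hat a_R+\hat a_R^\dagger\hat a_L\right),\qquad U,J>0 .
\end{equation}
In mean-field theory, small oscillations of the relative phase $\phi$ and of the fractional imbalance $z$ have the frequency
\begin{equation}
\omega_J=\frac{2J}{\hbar}\sqrt{1+\Lambda},\qquad \Lambda=\frac{UN}{2J}.
\end{equation}
The quantum counterpart of the initial point $(\phi_0,z_0)$ is the atomic coherent state
\begin{equation}\label{ACS}
|\Psi\rangle=\frac1{\sqrt{N!}}\left(\sqrt{\frac{1+z_0}2}\,\hat a_L^\dagger+\sqrt{\frac{1-z_0}2}\,e^{i\phi_0}\hat a_R^\dagger\right)^N|0,0\rangle .
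\end{equation}
The observables are the relative phase of the condensate orbital, $\phi_{\rm cond}(t)=\arg\langle\hat a_L^\dagger\hat a_R\rangle_t$, and the average imbalance $\bar z(t)=\langle\hat N_L-\hat N_R\rangle_t/N$.

Extending Ref.~\cite{Furutani}, Vianello, Salvatore and Salasnich \cite{VSS} described this evolution with a one-loop effective action for the phase, which gives
\begin{equation}\label{VSSfreq}
\Omega_J=\omega_J\sqrt{1-\frac{\Lambda+3}{2N\sqrt{1+\Lambda}}}.
\end{equation}
They found numerically that it improves on the mean field for $\Lambda\gtrsim10$ and moderate $U/J$. Hideg, Salvatore and Salasnich \cite{Hideg} then obtained a different frequency from an action for the imbalance, and a third one follows from a variational coherent-state ansatz \cite{Wimberger}. None of these results has an error estimate or describes the amplitude modulation. Both Refs.~\cite{VSS,Hideg} leave the joint treatment of $\phi$ and $z$, including self-trapping, to future work.

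Other approaches give the $1/N$ expansion of the spectral gap \cite{Dusuel} and semiclassical descriptions of collapses and revivals \cite{Milburn,Simon,Veksler,Todd}. The role of $\Lambda/N$ as the semiclassical parameter for coherent preparations was recognized in Ref.~\cite{Chuchem}. At fixed $\Lambda$ and bounded times, $1/N$ corrections are encoded in the backreaction equations \cite{Vardi} and in the truncated Wigner method \cite{Polkovnikov}, and expansions of this type have been proved for mean-field Bose gases \cite{Bossmann}.

Here we obtain the leading correction to the period explicitly, with error bounds that remain valid as $\Lambda\to\infty$. The small parameter is
\begin{equation}
\eta=\frac{1+\Lambda}{N}=\frac U{2J}+\frac1N ,
\end{equation}
and we assume $\eta\le1$ throughout. We first expand the order parameter without eliminating either variable (Section~\ref{Sec2}). From this we derive the period at finite amplitude, Eq.~\eqref{period}, and the frequency shift that replaces Eq.~\eqref{VSSfreq}, Eq.~\eqref{shift} (Section~\ref{Sec3}). An independent argument gives the small oscillations at long times, Eqs.~\eqref{main}--\eqref{F} (Section~\ref{Sec4}). The results are compared with the effective actions in Section~\ref{Sec5}.

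\section{One-loop dynamics of the order parameter}\label{Sec2}

We use the dimensionless quantities
\begin{equation}
\tau=\omega_Jt,\quad w=\sqrt{1+\Lambda},\quad g=\frac{\Lambda}{1+\Lambda},\quad h=\frac{2w}N,\quad
\beta=\frac g2-\frac{3g^2}8=\frac{\Lambda(\Lambda+4)}{8(1+\Lambda)^2},
\end{equation}
which satisfy $1-g=w^{-2}$ and $2/N\le h\le2\eta$. A dot denotes $d/d\tau$. Constants called $C$ never depend on $N$, $U$ or $J$.

Define Hermitian operators $\mathbf R=(X,Y,Z)$ by $X+iY=2\hat a_L^\dagger\hat a_R/N$ and $Z=w(\hat N_L-\hat N_R)/N$. They are rescaled components of a spin $N/2$, so that
\begin{equation}\label{algebra}
[Y,Z]=ihX,\quad [Z,X]=ihY,\quad [X,Y]=\frac{ih}{w^2}Z,\quad X^2+Y^2+\frac{Z^2}{w^2}=1+\frac2N .
\end{equation}
We have $\|X\|=\|Y\|=1$, while $\|Z\|=w$ can be arbitrarily large. All commutators have norm at most $h$, and all double commutators at most $h^2$. Up to a constant $\hat H=JNK$, where
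\begin{equation}\label{K}
K=\frac g2Z^2+1-X+\frac1N=\frac12\left[(1-X)^2+Y^2+Z^2\right].
\end{equation}
The Heisenberg equations $\dot O=(i/h)[K,O]$ read
\begin{equation}\label{Heis}
\dot X=-\frac g2\{Z,Y\},\qquad \dot Y=(1-g)Z+\frac g2\{Z,X\},\qquad \dot Z=-Y .
\end{equation}
Replacing $\mathbf R$ by numbers $\mathbf r=(x,y,\zeta)$ gives the mean-field equations
\begin{equation}\label{MF}
\dot{\mathbf r}=\mathbf f(\mathbf r)=\bigl(-g\zeta y,\ (1-g+gx)\zeta,\ -y\bigr).
\end{equation}
We regard them as a flow on all of $\mathbb R^3$. The symbol $\partial_i$ denotes the derivative with respect to the $i$-th component of the initial point, and repeated indices are summed.

The state \eqref{ACS} is a product of $N$ identical spin-$1/2$ states. Its mean and symmetrized covariance are
\begin{equation}\label{Sigma}
\mathbf r_0=\left(\sqrt{1-z_0^2}\cos\phi_0,\ \sqrt{1-z_0^2}\sin\phi_0,\ wz_0\right),\qquad
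\Sigma=\frac{{\rm diag}(1,1,w^2)-\mathbf r_0\mathbf r_0^T}{N}.
\end{equation}
Let $\mathbf u(\tau)=\mathbf R(\tau)-\mathbf r(\tau)$, where $\mathbf r(0)=\mathbf r_0\equiv(x_0,y_0,\zeta_0)$. At $\tau=0$ each $u_i$ is a sum of $N$ centered one-particle operators of norm at most $2w/N$. In the average of a product of $k$ such sums, a term vanishes if some particle appears exactly once. At most $C_kN^{\lfloor k/2\rfloor}$ terms survive, and therefore
\begin{equation}\label{mom}
|\langle u_{i_1}(0)\cdots u_{i_k}(0)\rangle|\le C_k\,\eta^{\lceil k/2\rceil}.
\end{equation}

We now propagate these bounds. Fix $M$, let $|\zeta_0|\le M$ and $0\le\tau\le M$, and allow the constants in this section to depend on $M$. The flow conserves $x^2+y^2+\zeta^2/w^2=1$, so $|x|,|y|\le1$ and $|\zeta|\le2M$. Since $\mathbf f$ is quadratic, Eqs.~\eqref{Heis} and \eqref{MF} give the exact equation
\begin{equation}\label{u}
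\dot u_i=f_{i,k}(\mathbf r)\,u_k+\tfrac12f_{i,kl}\,u_ku_l ,
\end{equation}
where the derivatives $f_{i,k}$ and $f_{i,kl}$ of $f_i$ are bounded. Every quadratic term contains $u_1$ or $u_2$, whose norms are at most $2$. This is what makes the estimates uniform in $\Lambda$.

Let $\mu(\tau)=\sum_{i,k}\|u_iu_k\Psi\|$. The derivative of $u_iu_k$ consists of quadratic monomials and of cubic monomials with a factor $u_1$ or $u_2$. We move this factor to the left and bound it by its norm. The commutators produced in the process contribute at most $C(h\max_l\|u_l\Psi\|+h^2)$, and $\|u_l\Psi\|\le\sqrt\mu\le1+\mu$. Hence
\begin{equation}
\mu(\tau)\le\mu(0)+C\int_0^\tau(\mu+h)\,d\tau' .
\end{equation}
Equation \eqref{mom} and Gronwall's inequality give $\mu\le C\eta$. All second moments of $\mathbf u$ are thus $O(\eta)$, and all fourth moments are $O(\eta^2)$.

By Eq.~\eqref{u}, the third moments obey a linear system with bounded coefficients, whose sources are fourth moments. They are $O(\eta^2)$ initially, so they remain $O(\eta^2)$. They are in turn the sources for the second moments, which consequently follow the linearized flow:
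\begin{equation}
\tfrac12\langle\{u_k,u_l\}\rangle=\Sigma_{ij}\,\partial_ir_k\,\partial_jr_l+O(\eta^2).
\end{equation}
Insert this in the average of Eq.~\eqref{u}. Up to $O(\eta^2)$, the result is the linear equation obtained by applying $\frac12\Sigma_{ik}\partial_i\partial_k$ to Eq.~\eqref{MF}, and both solutions vanish at $\tau=0$. We conclude that
\begin{equation}\label{oneloop}
\langle\mathbf R(\tau)\rangle=\mathbf r(\tau)+\tfrac12\Sigma_{ik}\partial_i\partial_k\mathbf r(\tau)+O(\eta^2),\qquad
\langle\dot{\mathbf R}(\tau)\rangle=\dot{\mathbf r}(\tau)+O(\eta),
\end{equation}
with constants depending only on $M$. The correction has the form expected from Refs.~\cite{Vardi,Polkovnikov}, and the derivation controls it for every $\Lambda$.

\section{Quantum-corrected Josephson period}\label{Sec3}

The mean-field dimer is known to reduce to a pendulum and to be solvable by elliptic functions \cite{Kenkre,Raghavan}. We need this reduction also off the Bloch sphere. Setting $1-g+g(x+iy)=\rho e^{i\vartheta}$ in Eq.~\eqref{MF} gives $\dot\rho=0$, $\dot\vartheta=g\zeta$ and $\ddot\vartheta=-\rho\sin\vartheta$. The constants of motion are
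\begin{equation}\label{rhom}
\rho=\sqrt{(1-g+gx)^2+g^2y^2},\qquad
m=\sin^2\frac\vartheta2+\frac{\dot\vartheta^2}{4\rho}=\frac12-\frac{1-g+gx}{2\rho}+\frac{g^2\zeta^2}{4\rho}.
\end{equation}
Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals with parameter $m$. The mean-field period is
\begin{equation}\label{T}
T=\frac{4\mathsf K(m)}{\sqrt\rho}\quad(m<1),\qquad\qquad T=\frac{2\mathsf K(1/m)}{\sqrt{\rho m}}\quad(m>1),
\end{equation}
where $m>1$ corresponds to self-trapping.

The quantum evolution is not periodic, so its period needs an operational definition. We use the zeros of the Josephson current $\langle Y\rangle\propto\sin\phi_{\rm cond}$. Choose a time $\tau_0\in[T,2T]$ at which $\vartheta=0$ modulo $2\pi$, and put $\tau_j=\tau_0+jT$. At these times the mean-field current vanishes and $|z|$ is maximal. By the implicit function theorem, $\tau_j$ continues smoothly to nearby initial points. The function $y=(\rho/g)\sin\vartheta$ is odd about $\tau_j$, so
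\begin{equation}\label{odd}
y(\tau)=v\,(\tau-\tau_j)+(\tau-\tau_j)^3\,c(\tau,\mathbf r_0),\qquad v^2=\frac{4\rho^3m}{g^2},
\end{equation}
with $c$ smooth. Differentiating twice with respect to the initial point,
\begin{equation}
\partial_i\partial_ky\big|_{\tau=\tau_j}=-v\,\partial_i\partial_k\tau_j-\partial_iv\,\partial_k\tau_j-\partial_kv\,\partial_i\tau_j .
\end{equation}
Suppose that $v\ne0$ and that $\eta$ is small. By Eq.~\eqref{oneloop}, $\langle Y\rangle$ is strictly monotonic in a fixed neighborhood of $\tau_j$ and has exactly one zero there, located at
\begin{equation}
\tilde\tau_j=\tau_j+\tfrac12\Sigma_{ik}\left[\partial_i\partial_k\tau_j+\partial_i\tau_j\,\partial_k\ln v^2\right]+O(\eta^2).
\end{equation}
This expression is linear in the function $\tau_j$, so $\tau_0$ drops out of the quantum period $\tilde T=\tilde\tau_{j+1}-\tilde\tau_j$. We obtain our first main result,
\begin{equation}\label{period}
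\boxed{\ \tilde T=T+\frac12\Sigma_{ik}\left[\partial_i\partial_kT+\partial_iT\,\partial_k\ln(\rho^3m)\right]+O(\eta^2),\ }
\end{equation}
where $\Sigma$, $\rho$, $m$ and $T$ are given by Eqs.~\eqref{Sigma}, \eqref{rhom} and \eqref{T}, and everything is evaluated at $\mathbf r_0$. For each fixed $j\ge0$, the remainder is uniform when $(g,\mathbf r_0)$ stays in a compact subset of $\{0<g\le1,\ \rho>0,\ m\ne0,1\}$. The endpoint $g=1$ is allowed because the flow is smooth there. Equation \eqref{period} therefore covers the limit $\Lambda\to\infty$ at bounded $wz_0$.

As an example, take $z_0=0$, $0<|\phi_0|<\pi$ and large $\Lambda$. Then $\Sigma_{33}=\eta$ and all other entries of $\Sigma$ are $O(1/N)$. Moreover $\partial_\zeta T=0$ and $\partial_\zeta^2T=(g^2/2\rho)\,\partial T/\partial m$. Using $\eta(1-g)=1/N$ and the standard expression for $d\mathsf K/dm$, we find
\begin{equation}\label{largeN}
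\frac{\tilde T-T}{T}=\frac U{16J}\,\frac{\mathsf E(m)-(1-m)\mathsf K(m)}{m(1-m)\mathsf K(m)}+O\!\left(\frac1N+\frac{U^2}{J^2}\right),\qquad m=\sin^2\frac{\phi_0}2 .
\end{equation}
At small fixed $U/J$, the quantum correction thus survives the limit $N\to\infty$.

We next evaluate the first-order term of Eq.~\eqref{period} for small oscillations at any $\Lambda$. Write
\begin{equation}\label{alpha}
\phi_0=a\cos\alpha,\qquad \zeta_0=wz_0=a\sin\alpha ,
\end{equation}
so that $\alpha=0$ is a phase offset and $\alpha=\pi/2$ is an imbalance offset. Near equilibrium, $\nu=2\pi/T=\sqrt\rho\,[1-m/4+O(m^2)]$ is analytic in $x-1$, $y^2$ and $\zeta^2$. To first order in these variables,
\begin{equation}
\nu\simeq1+\frac g2(x-1)+\frac{g^2}{16}(3y^2-\zeta^2),\qquad m\simeq\frac{g^2}4(y^2+\zeta^2),
\end{equation}
and $m$ vanishes identically at $y=\zeta=0$. Since $x_0-1=O(a^2)$, it follows that
\begin{subequations}
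\begin{align}
\tfrac12\Sigma_{ik}\partial_i\partial_k\nu&=\frac{g^2(3-w^2)}{16N}+O(\eta a^2),\\
\Sigma\nabla\nu&=-\frac\beta N\,(0,\ y_0,\ w^2\zeta_0)+O(\eta a^2),\\
\tfrac12\nabla\ln(\rho^3m)&=a^{-2}\,(0,\ y_0,\ \zeta_0)+O(1).
\end{align}
\end{subequations}
The off-diagonal entries of $\Sigma$ contribute to the second line. As $a\to0$, the first-order shift of $\nu$ tends to the first line plus the scalar product of the other two, namely $g^2(3-w^2)/16N-\beta(1+\Lambda\sin^2\alpha)/N$. In terms of $\Lambda$, the quantum shift of the Josephson frequency is
\begin{equation}\label{shift}
\boxed{\ \frac{\Delta\omega}{\omega_J}=-\frac{\Lambda\left[\Lambda^2+8+2\Lambda(\Lambda+4)\sin^2\alpha\right]}{16N(1+\Lambda)^2}.\ }
\end{equation}

\section{Long-time dynamics of the phase}\label{Sec4}

The remainder in Eq.~\eqref{period} is controlled for a fixed number of periods and a fixed amplitude. We now treat small amplitudes, including those of the size of the fluctuations, over many periods. In this section
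\begin{equation}
\delta=\eta+\phi_0^2+\zeta_0^2\le1,
\end{equation}
and the constants are independent of time and of the initial point. We first solve the Heisenberg equations with an energy-dependent frequency, and then average the solution over the state \eqref{ACS}.

Both steps rest on a power counting that is uniform in $\Lambda$. Define the norms $\|\psi\|_k=\|(K+h)^{k/2}\psi\|$. They are conserved by the evolution and obey $\sqrt h\,\|\psi\|_k\le\|\psi\|_{k+1}$. We claim that, for all integers $k\ge0$,
\begin{equation}\label{count}
\|X\psi\|_k+\|Y\psi\|_k\le C_k\|\psi\|_k,\qquad \|Y\psi\|_k+\|Z\psi\|_k\le C_k\|\psi\|_{k+1}.
\end{equation}
For $k=0$ this follows from $\|X\|=\|Y\|=1$ and Eq.~\eqref{K}. Assume it for some $k$, and write Eq.~\eqref{Heis} with $Z$ on the right:
\[
\dot X=-gYZ+\tfrac i2ghX,\qquad \dot Y=(1-g+gX)Z+\tfrac i2ghY,\qquad \dot Z=-Y .
\]
Then $\|\dot O\psi\|_k\le C\|\psi\|_{k+1}$ for $O=X,Y,Z$. Since $[K,O]=-ih\dot O$,
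\begin{equation}
\|O\psi\|_{k+2}\le\|O(K+h)\psi\|_k+Ch\|\psi\|_{k+1}.
\end{equation}
As $h\le2$, the last term is bounded both by $C\|\psi\|_{k+2}$ and by $C\|\psi\|_{k+3}$. This proves Eq.~\eqref{count} for $k+2$, and hence for all even $k$. Odd $k$ follow from the three-lines theorem, by which $\|(K+h)^{k/2}O(K+h)^{-(k+j)/2}\|$ is log-convex in $k$ at fixed $j$.

We write $O=\mathcal O_j$ if $\|O\psi\|_k\le C_k\|\psi\|_{k+j}$ for all $k$ and $\psi$. Orders add under multiplication. The operators $Y$ and $Z$ are $\mathcal O_1$, while $K$, $h$ and $1/N$ are $\mathcal O_2$. By Eq.~\eqref{K}, $1-X$ is also $\mathcal O_2$.

Let $B=Y+iZ$. Eliminating $X$ from Eq.~\eqref{Heis} by means of Eq.~\eqref{K} gives the exact equation
\begin{equation}\label{duffing}
\dot B=-iB+F,\qquad F=\frac gNZ-\frac g2\{K,Z\}+\frac{g^2}2Z^3=\mathcal O_3 .
\end{equation}
Together with Eqs.~\eqref{algebra} and \eqref{K}, it implies
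\begin{equation}\label{rules}
[B,B^\dagger]=2h+\mathcal O_4,\qquad BB^\dagger=2K+h+\mathcal O_4,\qquad BK=(K+h)B+\mathcal O_5 .
\end{equation}
Substitute $Z=(B-B^\dagger)/2i$ and split $F=\sum_{l=\pm1,\pm3}F_l$, where $l$ is the number of factors $B$ minus the number of factors $B^\dagger$. Since $K$ is conserved, Eq.~\eqref{duffing} gives $\dot F_l=-ilF_l+\mathcal O_5$. By Eq.~\eqref{rules}, the resonant part is
\begin{align}
F_1&=\frac1{2i}\left[\frac gNB-\frac g2\{K,B\}+\frac{g^2}8\left(B^\dagger BB+BB^\dagger B+BBB^\dagger\right)\right]\nonumber\\
&=-i(\hat\nu-1)B+\mathcal O_5,\qquad\qquad \hat\nu\equiv1+\frac g{2N}-\beta\left(K+\frac h2\right).\label{nuhat}
\end{align}
The other parts are removed by the usual normal-form step. The operator $A=B+\sum_{l\ne1}F_l/[i(l-1)]$ satisfies $A-B=\mathcal O_3$ and
\begin{equation}
\dot A=-iA+F_1+\mathcal O_5=-i\hat\nu A+\mathcal O_5 .
\end{equation}
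Because $\hat\nu$ is Hermitian and conserved, integration yields, for every state $\psi$ and all $\tau\ge0$,
\begin{equation}\label{ladder}
\left\|\left[B(\tau)-e^{-i\hat\nu\tau}B\right]\psi\right\|\le C\left(\|\psi\|_3+\tau\|\psi\|_5\right).
\end{equation}
For the coherent state $|\mathbf r_0-(1,0,0)|^2\le C\delta$, so the second form of $K$ in Eq.~\eqref{K} and the bounds \eqref{mom} give $\|\Psi\|_k\le C_k\delta^{k/2}$. With $s=\beta\tau$ and $\theta=sh/2$, we find
\begin{equation}\label{step1}
\langle B(\tau)\rangle=e^{-i(1+g/2N)\tau}e^{i\theta}\langle\Psi|e^{isK}B|\Psi\rangle+O(\delta^{3/2}+\tau\delta^{5/2}).
\end{equation}

To evaluate the matrix element we use the Holstein-Primakoff representation \cite{HP}. With $n=b^\dagger b$,
\begin{equation}
1-X=\frac{2n}N,\qquad Y+\frac iwZ=\frac2{\sqrt N}[1-\epsilon(n)]\,b,\qquad \epsilon(n)=1-\sqrt{\max(1-n/N,\,0)} .
\end{equation}
These formulas, and the first form of $K$, define the operators on the whole Fock space of $b$. The physical subspace $n\le N$ is invariant. Let $Y_0$, $Z_0$, $B_0$ and $K_0$ be the operators obtained by dropping $\epsilon$. They describe a harmonic oscillator:
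\begin{equation}
[Y_0,Z_0]=ih,\qquad K_0=\frac g2Z_0^2+\frac{2n+1}N=\frac12(Y_0^2+Z_0^2).
\end{equation}
The differences are
\begin{equation}
Y-Y_0=-\epsilon Y_0+N^{-1/2}[\epsilon,b^\dagger],\qquad Z-Z_0=-\epsilon Z_0+i\sqrt\eta\,[\epsilon,b^\dagger].
\end{equation}
Here $0\le\epsilon(n)\le n/N$. For $n<N$ we have $0\le\epsilon(n+1)-\epsilon(n)\le[N(N-n)]^{-1/2}\le\sqrt{n+1}/N$, and the increment vanishes for $n\ge N$. Thus $\|[\epsilon,b^\dagger]\psi\|\le\|(n+1)\psi\|/N$. Now $(n+\frac12)/N=(Y_0^2+Z_0^2/w^2)/4$, and a product of $k$ oscillator quadratures applied to $\psi$ has norm at most $C_k\|(K_0+h)^{k/2}\psi\|$. Therefore
\begin{equation}\label{HPerr}
\|(Y-Y_0)\psi\|+\|(Z-Z_0)\psi\|\le C\|(K_0+\eta)^{3/2}\psi\| .
\end{equation}

In the eigenbasis of $n$, the amplitudes of $\Psi$ are $\binom Nn^{1/2}p^{n/2}(1-p)^{(N-n)/2}e^{in\chi}$, after a choice of global phase. Here $p=(1-x_0)/2\le\delta/2$ and $\chi=\arg(y_0+iz_0)$. Let $G$ be the Glauber state with $bG=\gamma G$, $\gamma=\sqrt{Np}\,e^{i\chi}$, and positive vacuum amplitude. The amplitudes of $\Psi$ give $b\Psi=\gamma\sqrt{(N-n)/(N-Np)}\,\Psi$. Using $|\sqrt\xi-1|\le|\xi-1|$ and the binomial variance $Np(1-p)$, we get $\|(b-\gamma)\Psi\|^2\le p^2/(1-p)$. Since $(b-\gamma)^\dagger(b-\gamma)\ge1-|G\rangle\langle G|$ and $\langle G|\Psi\rangle>0$, it follows that
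\begin{equation}\label{states}
\|\Psi-G\|\le\delta .
\end{equation}
The Wigner function of $G$ in the variables $(Y_0,Z_0)$ is a Gaussian centered at $(y_0,\zeta_0)/\sqrt{1-p}$, with variances $1/N$ and $\eta$ and no correlation. In particular, $\|(K_0+\eta)^{k/2}G\|\le C_k\delta^{k/2}$.

We now make five successive replacements in $\langle\Psi|e^{isK}B|\Psi\rangle$.
\begin{enumerate}
\item We replace the ket by $G$. By Eq.~\eqref{states}, the error is at most $\delta\,\|B^\dagger e^{-isK}\Psi\|\le C\delta^{3/2}$.
\item We replace $B$ by $B_0$. By Eq.~\eqref{HPerr}, the error is at most $C\delta^{3/2}$.
\item We replace $K$ by $K_0$. By Duhamel's formula, the error is at most $\int_0^s|\langle\psi_1|K-K_0|\psi_2\rangle|\,ds'$, with $\psi_1=e^{-is'K}\Psi$ and $\psi_2=e^{i(s-s')K_0}B_0G$. We write $K-K_0=\frac g2[Z(Z-Z_0)+(Z-Z_0)Z_0]$. The moments of $K$ in $\psi_1$ and of $K_0$ in $\psi_2$ do not depend on $s'$, so the integrand is at most
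\[
\|Z\psi_1\|\,\|(Z-Z_0)\psi_2\|+\|(Z-Z_0)Z_0\psi_2\|\le C\delta^{5/2}.
\]
\item We replace the bra by $G$, with error at most $\delta\,\|B_0G\|\le C\delta^{3/2}$.
\item We move the center of $G$ to $(\phi_0,\zeta_0)$. This is equivalent to adding constants of size $O(\delta^{3/2})$ to $Y_0$ and $Z_0$. Duhamel's formula bounds the error by $C(\delta^{3/2}+s\delta^{5/2})$.
\end{enumerate}
None of these errors exceeds the order of the one in Eq.~\eqref{step1}.

What remains is an average of the type found for a Kerr oscillator \cite{MilburnKerr}, taken in a state that is squeezed with respect to $K_0$. By Mehler's formula \cite{Hormander}, for $|\theta|<\pi/2$ the Weyl symbol of $e^{isK_0}$ is $\sec\theta\,\exp[i\lambda(y^2+\zeta^2)]$, with $\lambda=\tan\theta/h$. Taking half the anticommutator with $B_0$ multiplies a symbol by $y+i\zeta$. Also, $B_0K_0=(K_0+h)B_0$ gives $\frac12\{e^{isK_0},B_0\}=\cos\theta\,e^{i\theta}e^{isK_0}B_0$. Hence
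\begin{equation}\label{mehler}
e^{i\theta}\langle G|e^{isK_0}B_0|G\rangle=\sec^2\theta\ \overline{(y+i\zeta)\,e^{i\lambda(y^2+\zeta^2)}},
\end{equation}
where the bar is the average over the Wigner function. For a Gaussian variable $\xi$ with mean $q$ and variance $\sigma^2$,
\[
\overline{e^{i\lambda\xi^2}}=\frac{e^{i\lambda q^2/(1-2i\lambda\sigma^2)}}{\sqrt{1-2i\lambda\sigma^2}},\qquad
\overline{\xi\,e^{i\lambda\xi^2}}=\frac{q}{1-2i\lambda\sigma^2}\,\overline{e^{i\lambda\xi^2}} .
\]
In our case $2\lambda\sigma^2$ equals $\tan\theta/w$ for $y$ and $w\tan\theta$ for $\zeta$. The left side of Eq.~\eqref{mehler} is continuous and $\pi$-periodic in $\theta$, which fixes it for all $\theta$.

Finally, energy conservation gives $0\le1-\langle X(\tau)\rangle\le\langle K\rangle\le C\delta$ and $\langle Y(\tau)\rangle^2\le C\delta$. For small $\delta$ we thus have $\phi_{\rm cond}=\langle Y\rangle+O(\delta^{3/2})$ at all times. This proves our second main result. There are absolute constants $C$ and $\delta_0>0$ such that, whenever $\delta\le\delta_0$ and for all $t\ge0$,
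\begin{equation}\label{main}
\left|\phi_{\rm cond}(t)+iw\bar z(t)-\mathcal F(t)\right|\le C\delta^{3/2}(1+\delta\,\omega_Jt),
\end{equation}
where
\begin{equation}\label{F}
\boxed{\ \mathcal F(t)=\frac{e^{-i(1+g/2N)\omega_Jt}}{\sqrt{d_1d_2}}\left(\frac{\phi_0}{d_1}+\frac{iwz_0}{d_2}\right)
\exp\left[\frac{iN\sin\theta}{2w}\left(\frac{\phi_0^2}{d_1}+\frac{w^2z_0^2}{d_2}\right)\right]\ }
\end{equation}
and
\begin{equation}
d_1=\cos\theta-\frac iw\sin\theta,\qquad d_2=\cos\theta-iw\sin\theta,\qquad \theta=\frac{\Lambda+4}{\Lambda+1}\,\frac{Ut}{8\hbar}.
\end{equation}
The square root is continued from the value $1$ at $t=0$.

For amplitudes $a\sim\sqrt\eta$, the error relative to $a$ is $O(\eta)$ over $1/\eta$ periods, and it stays small as long as $\omega_Jt\ll\eta^{-2}$. At fixed $\Lambda$ and large $N$, this range contains many revivals, which occur when $\theta$ is a multiple of $\pi$. In the notation of Eq.~\eqref{alpha}, the initial frequency is
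\begin{equation}
-{\rm Im}\,\frac{d\ln\mathcal F}{d\tau}\bigg|_{\tau=0}=1-\frac{\beta a^2}2+\frac g{2N}-\frac\beta N\left(\frac{\Lambda+4}2+\Lambda\sin^2\alpha\right).
\end{equation}
The second term is the mean-field anharmonicity. The last two add up exactly to Eq.~\eqref{shift}, which is thus confirmed by an independent derivation.

\section{Comparison with the effective actions}\label{Sec5}

Table~\ref{tab} compares Eq.~\eqref{shift} with the earlier predictions for the same initial state. At weak interaction our result reduces to the substitution $U\to U(1-1/N)$ of Ref.~\cite{Wimberger}. It vanishes at $U=0$, where the mean field is exact, whereas both effective actions predict a finite shift. At fixed $U/J$ and $N\to\infty$ it tends to
\begin{equation}\label{limit}
\frac{\Delta\omega}{\omega_J}=-\frac U{32J}\left(1+2\sin^2\alpha\right),
\end{equation}
while all three earlier shifts tend to zero.

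\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lccc}
\toprule
 & $-N\Delta\omega/\omega_J$ & $\Lambda\ll1$ & $\Lambda\gg1$\\
\midrule
Eq.~\eqref{shift}, phase offset & $\dfrac{\Lambda(\Lambda^2+8)}{16(1+\Lambda)^2}$ & $\Lambda/2$ & $\Lambda/16$\\
Eq.~\eqref{shift}, imbalance offset & $\dfrac{\Lambda(3\Lambda^2+8\Lambda+8)}{16(1+\Lambda)^2}$ & $\Lambda/2$ & $3\Lambda/16$\\
Only-phase action \cite{VSS} & $\dfrac{\Lambda+3}{4(1+\Lambda)^{1/2}}$ & $3/4$ & $\sqrt\Lambda/4$\\
Only-imbalance action \cite{Hideg} & $\dfrac{2\Lambda-1}{4(1+\Lambda)^{3/2}}$ & $-1/4$ & $1/(2\sqrt\Lambda)$\\
Variational ansatz \cite{Wimberger} & $\dfrac{\Lambda}{2(1+\Lambda)}$ & $\Lambda/2$ & $1/2$\\
\bottomrule
\end{tabular}
\caption{Coefficient of $1/N$ in the relative lowering of the small-amplitude frequency.}
\label{tab}
\end{table}

A better choice of effective mass and potential cannot remove the discrepancy. Fix $\Lambda>0$ and consider any time-independent Hamiltonian system with one degree of freedom that is smooth in its variables and in $1/N$, with a nondegenerate energy minimum at equilibrium. This includes the actions $\int dt\,[m_{\rm eff}(\Phi)\dot\Phi^2/2-V_{\rm eff}(\Phi)]$, once the overall factor $N$ is removed. Let the initial point also receive any smooth $1/N$ correction. Near a nondegenerate minimum, the period is a smooth function of the initial point and of the parameters. Its $1/N$ coefficient therefore has a limit as $a\to0$ that is independent of $\alpha$. Equation \eqref{shift} depends on $\alpha$ for every $\Lambda>0$. Hence no such system reproduces the period of all small coherent-state oscillations at order $1/N$.

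The frequency operator \eqref{nuhat} indicates the physical reason. The effective actions assign to the fluctuations their zero-point energy. Setting $K=h/2$ accordingly gives $\hat\nu=1+g/2N-\beta h$, which for $\Lambda\gg1$ agrees at leading order with Eq.~\eqref{VSSfreq}. The coherent state at equilibrium has instead $\langle K\rangle=(\Lambda+2)/2N$, which is about $\sqrt\Lambda/2$ times larger. Its fluctuations are also anisotropic in the plane $(Y,Z)$, and this produces the dependence on $\alpha$.

Our results also account for the cases in which Eq.~\eqref{VSSfreq} works well. For a phase offset, the ratio of the exact first-order shift to the only-phase one is
\begin{equation}
Q(\Lambda)=\frac{\Lambda(\Lambda^2+8)}{4(\Lambda+3)(1+\Lambda)^{3/2}} .
\end{equation}
It increases from $0$ to $\infty$, since $Q'$ has the sign of $\Lambda^4+13\Lambda^3-6\Lambda^2-24\Lambda+48>0$. At this order $\Omega_J$ is more accurate than $\omega_J$ precisely when $Q>1/2$, that is for $\Lambda\gtrsim8.35$. This is close to the boundary $\Lambda=10$ found empirically in Ref.~\cite{VSS}. The two shifts coincide only at $\Lambda\simeq22.6$.

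Over longer times the effect of fluctuations is not a constant shift. For $z_0=0$ and $N\to\infty$ at fixed $U/J$ and $\tau$, Eq.~\eqref{F} becomes
\begin{equation}
{\rm Re}\,\mathcal F=\frac{\phi_0}{(1+\kappa^2\tau^2)^{1/4}}\cos\left[\left(1-\frac{\phi_0^2}{16}\right)\tau-\frac12\arctan\kappa\tau\right],\qquad \kappa=\frac U{16J}.
\end{equation}
The amplitude decays algebraically and the quantum phase lag saturates at $\pi/4$. The main benchmark of Ref.~\cite{VSS} has $N=80$, $U=J$, $\phi_0=0.1$ and $z_0=0$. There Eq.~\eqref{shift} gives an initial frequency reduction of $3.0\%$. The phase of Eq.~\eqref{F} gives an average reduction of $2.1\%$ over three periods, which is the value that Eq.~\eqref{VSSfreq} takes at these parameters. Since $\eta\simeq0.5$ in this example, the comparison is only indicative.

The dependence on the preparation suggests a direct test. A phase offset and an imbalance offset on the same mean-field orbit have the same mean-field period. Within the model \eqref{BH}, any difference between their periods is due to fluctuations. For $U/J=0.2$ and large $N$, Eq.~\eqref{limit} gives leading shifts of $0.6\%$ and $1.9\%$ for the two preparations.

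\section{Conclusion}

We have derived the leading quantum correction to the Josephson period of an atomic coherent state directly from the Bose-Hubbard Hamiltonian. It holds for oscillating and self-trapped orbits, with a remainder of second order in $U/2J+1/N$. Its small-amplitude limit replaces the frequencies obtained from one-variable effective actions and shows that no action of that form is exact at order $1/N$. For small oscillations, a single closed formula with a uniform error bound gives the frequency shift, its drift in time and the amplitude modulation.

We have not evaluated the constants in the error bounds, so the bounds fix the order of the error and not its numerical size. The separatrix, the regime $U/J\gtrsim1$ and large amplitudes at long times are not covered. Equation \eqref{ladder} holds for arbitrary states, and it offers a starting point for squeezed and thermal preparations.

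\end{document}
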